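\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tO}{\widetilde O}
\newcommand{\bw}{\mathbf w}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Annihilation by weak head-on collision near a drift--Hopf point\\
--A unique and exponentially small threshold--}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
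We study the symmetric head-on collision of slow traveling pulses near a codimension 2 point of drift--Hopf type. For a formally reduced amplitude system, Nishiura, Teramoto and Ueda showed that preservation gives way to annihilation at some critical parameter, whose uniqueness they left open. We prove the transition, up to the onset of annihilation, for the reaction diffusion system itself. For each small speed $c$ there is exactly one threshold $\sigma_*(c)$ for the damping rate of the oscillatory mode. It satisfies $\limsup_{c\to0}c\log\sigma_*(c)\le-\pi\omega_0/\alpha$, where $\omega_0$ is the Hopf frequency and $\alpha$ is the decay rate of the tail. Equality holds for generic analytic kinetics. Thus arbitrarily weak collisions do induce annihilation, but only in an exponentially thin tongue. For the amplitude system we prove uniqueness and transversality with no restriction on the ratio of the coupling constants. Its threshold is of order $c^2$. The difference comes from the phase of the oscillation, which the amplitude system omits.
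\end{abstract}

\section{Introduction}

When two traveling pulses of a dissipative system meet, they may rebound, merge or disappear. Numerical studies have traced the choice among these outputs to unstable patterns, called scattors, whose stable manifolds sort the orbits \cite{NTU05}. For scalar fronts, annihilation can be proved by comparison arguments \cite{Ya}. For systems, the rigorous theory mostly concerns well-separated pulses. Ei \cite{Ei} derived their equations of motion. Ei, Mimura and Nagayama \cite{EMN} showed that slow pulses near a drift bifurcation rebound. Scheel and Wright \cite{SW,Wr} constructed solutions in which stable pulses approach from, or recede to, infinite distance.

Nishiura, Teramoto and Ueda \cite{UTN,NTU} discovered that a very weak collision can destroy both pulses when the parameters are close to a drift--Hopf (DH) point. The pulses rebound, begin to oscillate, and collapse. In \cite{NTU} the symmetric collision is formally reduced to the amplitude system
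\begin{equation}\label{amp}
\left\{\begin{aligned}
\dot v&=(-\mu_1-p_{11}v^2+p_{12}A^2)v-M_2s,\\
\dot A&=(-\mu_2-p_{21}v^2+p_{22}A^2)A+M_3s,\\
\dot s&=2\alpha(v+M_1s)s
\end{aligned}\right.
\end{equation}
for the velocity $v$, the amplitude $A$ of the oscillation, and the overlap $s$ of the tails. Assuming that $M_3/M_2$ is large enough, they proved that the collision orbit of \eqref{amp} converges to an unstable traveling breather for at least one value $\mu_2^c$ of $\mu_2$. Uniqueness and transversality, which are needed for $\mu_2^c$ to separate the two outputs, were left open \cite[Remark 1]{NTU}. The relation to the PDE was examined numerically. We know of no later work on either question.

We address both. For \eqref{amp} we prove uniqueness and transversality for every $M_3/M_2>0$, and find that the annihilation regime is asymptotically a sector in the parameter plane. For the PDE we prove that there is again a single threshold, with the traveling breather as separator. Here, however, the annihilation regime is exponentially thin, and we determine the exponent.

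The reason is that the collision forces the \emph{complex} Hopf amplitude: $\dot w=i\omega w+\dots+M_3s$, as in \cite[Appendix B.2]{NTU}. For $w=Ae^{i\varphi}$ the force on $A$ is $M_3s\cos\varphi$, whereas \eqref{amp} has $M_3s$. A collision at speed $c$ lasts a time of order $1/c$, during which $\varphi$ turns many times, so this force almost cancels.

To measure what is left, we continue the collision to complex time. This is the classical approach to exponentially small effects; see Neishtadt \cite{Ne}, Baldom\'a, Castej\'on and Seara \cite{BCS}, and, for a PDE with generic analytic nonlinearity, Gomide, Guardia, Seara and Zeng \cite{GGSZ}. In our problem the distance between the pulses becomes complex. We handle this by bending the $x$-axis between them, in the spirit of exterior complex scaling \cite{Si}. The splitting into one equation per pulse follows \cite{BST,SW}. The lower bound is obtained from a resonant perturbation of the kinetics, shaped like a Gaussian beam.

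Section 2 states the assumptions and results. Section 3 reduces the PDE and proves that the threshold is unique and exponentially small. Section 4 shows that the exponent is attained. Section 5 treats \eqref{amp}, and Section 6 lists what remains open. Three technical proofs are placed in the appendices.

\section{1-dimensional model system and main results}

\subsection{Settings and assumptions}

Consider
\begin{equation}\label{rd}
u_t=Du_{xx}+F(u),\qquad x\in\R,\quad u\in\R^N,
\end{equation}
where $D$ is a positive diagonal matrix and $F(0)=0$. Both depend on a parameter $\eta\in\R^2$ and are real analytic in all their arguments. The three-component models of \cite{NTU} have this form after a shift of the background state. We assume the following at $\eta=0$.
\begin{itemize}
\item[(S1)] There is an even stationary pulse $S\in H^2(\R)$, $S\not\equiv0$.
\item[(S2)] The operator $L=D\partial_x^2+F'(S)$ has an algebraically double eigenvalue $0$, with $L\psi=-S'$ and $\psi$ odd. It has simple eigenvalues $\pm i\omega_0$, $\omega_0>0$, with even eigenfunctions. The rest of the spectrum lies in the left half-plane, away from the imaginary axis. For small $\eta$ the critical eigenvalues become $0$, $-\mu_1$, $\lambda=-\mu_2+i\omega$ and $\bar\lambda$, and $\eta\mapsto(\mu_1,\mu_2)$ is a local diffeomorphism.
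\item[(S3)] Among the roots of $\det(D\nu^2+F'(0))=0$ with $\Real\nu>0$, one is a simple real root $\alpha$ and the others have larger real part. The roots of $\det(D\nu^2+F'(0)-i\omega_0)=0$ satisfy $|\Real\nu|>\alpha/2$.
\end{itemize}
Condition (S3) is an algebraic substitute for the tail asymptotics assumed in \cite{NTU}, where the Hopf mode is taken to decay at the full rate $\alpha$. It implies that $e^{\alpha x}S(x)$ has a limit $S_\infty$ as $x\to\infty$.

We use the same letters for the continuations of these objects to small $\eta$. Let $(e_k)=(S',\psi,\xi,\bar\xi)$ be a basis of the critical subspace with $L\psi=-\mu_1\psi-S'$ and $L\xi=\lambda\xi$. Let $(e_k^*)=(\psi^*,\phi^*,\xi^*,\bar\xi^*)$ be the dual basis of the adjoint critical subspace for the bilinear pairing $\langle f,g\rangle=\int f\cdot g$. Put
\begin{equation}\label{M}
(-M_2,M_3)=\int_\R e^{\alpha y}\bigl(F'(S)-F'(0)\bigr)S_\infty\cdot(\phi^*,\xi^*)\,dy .
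\end{equation}
\begin{itemize}
\item[(S4)] The interaction is repulsive: $M_2>0$.
\end{itemize}

Write $a=(v,w,\tilde w)$, where $\tilde w=\bar w$ for real solutions. The standard normal form computation \cite[Chapter 3]{HI}, carried to degree 20, gives polynomials in $a$,
\begin{gather*}
\Phi(y;a)=S+v\psi+w\xi+\tilde w\bar\xi+O(|a|^2),\qquad g(a)=v(1+O(|a|)),\\
f(a)=\bigl(vP(v^2,w\tilde w),\ wQ(v^2,w\tilde w),\ \tilde w\bar Q(v^2,w\tilde w)\bigr).
\end{gather*}
They respect the reflection $(y,v)\mapsto(-y,-v)$ and satisfy
\begin{equation}\label{res}
\mathrm{Res}:=D\Phi''+F(\Phi)+g\Phi'-\Phi_af=O(|a|^{21}).
\end{equation}
Their leading terms are
\[
P=-\mu_1-p_{11}v^2+p_{12}w\tilde w+\cdots,\qquad \Real Q=-\mu_2-p_{21}v^2+p_{22}w\tilde w+\cdots.
\]
As in \cite{NTU}, we assume
\begin{itemize}
\item[(S5)] All $p_{ij}$ are positive, and $p_*:=p_{22}-p_{12}p_{21}/p_{11}>0$.
\end{itemize}

For $\mu_1<0$ there are traveling pulses $U_{\pm c}(x\mp ct)$ with $U_{-c}(y)=U_c(-y)$. Denote their oscillatory eigenvalues by $-\sigma\pm i\omega_c$. We use the speed $c$ and the damping rate $\sigma$ as parameters. To see that this is possible, solve $DU''+F(U)+cU'=k\psi$, $\langle U-S,\psi^*\rangle=0$ for $(U,k)$. The number $k$ is odd in $c$, with $k/c=-\mu_1+O(c^2)$. The implicit function theorem then gives $\eta$ as an analytic function of $c$, $\sigma$ and $F$, with
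\[
\mu_1=-p_{11}c^2+O(c^3),\qquad \mu_2=\sigma-p_{21}c^2+O(c^3).
\]
The pulses are stable for $\sigma>0$. The curve $\sigma=0$ corresponds to the line $T_2$ of \cite{NTU}.

\subsection{Summary of the main results}

A \emph{collision solution} is an even solution of \eqref{rd} such that, after a shift of time, $u-U_c(x-ct)-U_c(-x-ct)$ decays exponentially in $H^1$ as $t\to-\infty$. Section 3.1 assigns to its left pulse a position $-r(t)$ and coordinates $a(t)$. Let $A_0$ be a small positive constant, independent of $c$ and $\sigma$.

\begin{definition}
The output is \emph{annihilation} if $|w|$ reaches $A_0$ after the rebound. It is \emph{preservation} if $|w|<A_0$ for all time, $r\to\infty$, and the left pulse converges to $U_{-c}$ in its moving frame.
\end{definition}

As in \cite{NTU}, annihilation refers to the onset of the process: the oscillation grows until it leaves the range of the local theory.

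Fix a bounded complex neighborhood $\Omega$ of $\overline{S(\R)}$. Let $\mathcal B$ be the Banach space of bounded holomorphic maps $G:\Omega\to\C^N$ that are real on real points and vanish at $0$, with the supremum norm. For small $G\in\mathcal B$, the kinetics $F+G$ satisfy (S1)--(S5) at a nearby DH point, with their own $\omega_0$ and $\alpha$.

\begin{theorem}[Unique and exponentially small threshold]\label{main}
Assume (S1)--(S5). There are $c_0,\sigma_0,A_0>0$ such that, for $0<c<c_0$ and $0\le\sigma\le\sigma_0$, the collision solution of \eqref{rd} exists and is unique up to a shift of time. There is a number $\sigma_*(c)\in[0,\sigma_0)$ with the following properties.
\begin{enumerate}
\item[(i)] The output is preservation for $\sigma>\sigma_*(c)$ and annihilation for $0\le\sigma<\sigma_*(c)$. For $\sigma=\sigma_*(c)$ the pulses converge to the unstable traveling breathers, which reduce to the traveling pulses if $\sigma_*(c)=0$.
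\item[(ii)] $\displaystyle\limsup_{c\to0}\,c\log\sigma_*(c)\le-\pi\omega_0/\alpha$.
\item[(iii)] Suppose that the vector $S(x)$ is nonzero for every $x$. Then, for a residual set of small $G\in\mathcal B$, the system with kinetics $F+G$ satisfies
\[
\limsup_{c\to0}\,c\log\sigma_*(c)=-\frac{\pi\omega_0}{\alpha}.
\]
In particular, it has stable pulses of arbitrarily small speed whose collision leads to annihilation.
\end{enumerate}
\end{theorem}

Part (iii) cannot be expected for all kinetics. If the pulses take their values in an invariant subspace of \eqref{rd} that does not contain the Hopf mode, no collision excites that mode.

For \eqref{amp}, put $\mu_1=-p_{11}c^2$ and $\mu_2=\sigma-p_{21}c^2$. The traveling pulses are the equilibria $\mathrm{EP}_2^\pm=(\pm c,0,0)$. The receding breather $\mathrm{EP}_3^-$ is the equilibrium with $v<0$, $A=\sqrt{\sigma/p_*}$ and $s=0$. The collision orbit is the branch $s>0$ of the strong unstable manifold of $\mathrm{EP}_2^+$.

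\begin{theorem}[The amplitude system]\label{ode}
Let $\alpha,M_2,M_3>0$ and $M_1\in\R$, and assume (S5). For each small $c>0$ there is a unique $\sigma_{\rm amp}(c)>0$ at which the collision orbit of \eqref{amp} converges to $\mathrm{EP}_3^-$. The orbit crosses the stable manifold of $\mathrm{EP}_3^-$ transversally as $\sigma$ varies. It converges to $\mathrm{EP}_2^-$ for every $\sigma>\sigma_{\rm amp}$, and $A$ blows up in finite time for $0\le\sigma<\sigma_{\rm amp}$. Moreover,
\[
\sigma_{\rm amp}(c)=m_*c^2+O(c^3),\qquad 4p_*(M_3/M_2)^2<m_*<4p_{22}(M_3/M_2)^2 .
\]
\end{theorem}

Theorem \ref{ode} completes the main theorem of \cite{NTU} and removes its hypothesis (S6). Theorem \ref{main} shows that the scenario proposed there is correct for the PDE, while the location of the transition is different. In the PDE it lies at $\mu_2^c=(p_{21}/p_{11}+o(1))\mu_1<0$.

\section{Reduction of the PDE and the scattering dynamics}

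Below, $C$ and $\kappa$ denote large and small positive constants independent of $c$ and $\sigma$, and $\epsilon$ is a small fixed constant. The symbol $\tO(\cdot)$ denotes a bound up to a power of $\log(1/c)$, and $O(c^\infty)$ means $O(c^n)$ for every $n$.

\subsection{Derivation of the reduced system}

We show in Appendix A that there are $\beta_0>0$ and $\alpha_1\in(\alpha/2,\alpha)$ with the following properties. The coefficients of $\Phi$ and the functions $e_k^*$ extend holomorphically to a sector around the far positive axis. They and their derivatives are $O(e^{-2\beta_0|y|})$ there and on $\R$. As $\Real y\to\infty$ with $\Imag y$ bounded,
\begin{equation}\label{tails}
S=e^{-\alpha y}\bigl(S_\infty+O(e^{-\beta_0\Real y})\bigr),\qquad \psi,\xi,\bar\xi=O(e^{-\alpha_1\Real y}).
\end{equation}
We take $\beta_0$ so small that (S2) also holds with exponential weights of rate at most $\beta_0$. Fix $0<\beta\le\beta_0/10$ such that $\gamma:=\beta/\alpha$ satisfies $\gamma\le1/4$ and $1+2\gamma\le2\alpha_1/\alpha$. Let $\|\cdot\|_k$ be the $H^k$ norm with weight $\cosh\beta y$. Let $\Pi$ be the projection onto the stable subspace of $L$.

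Choose a smooth $\chi$ with $\chi(x)+\chi(-x)=1$ and $\chi=0$ for $x\ge1$. Put $\cN(U,V)=F(U+V)-F(U)-F(V)$. If
\begin{equation}\label{split}
U_t=DU_{xx}+F(U)+\chi(x)\,\cN\bigl(U(x),U(-x)\bigr),
\end{equation}
then $u=U(x)+U(-x)$ solves \eqref{rd}.

We seek $U$ as a pulse at $x=-r$. Write $r=\ell+b$, where $\ell(t)$ is a real reference path. Choose a smooth $\theta$ with $\theta=0$ on $(-\infty,\frac12]$, $\theta=1$ near $1$, and $\theta(2-\cdot)=2-\theta$. Set
\[
Y=y+b\,\theta(y/\ell),\qquad W(y,t)=U(Y-r,t),\qquad \check W(y)=W(2\ell-y).
\]
Since $Y(2\ell-y)=2r-Y(y)$, equation \eqref{split} becomes
\begin{equation}\label{W}
W_t=D\partial_Y^2W+F(W)+(Y_t-\dot r)\partial_YW+\chi(y-\ell)\,\cN(W,\check W),\qquad \partial_Y=Y_y^{-1}\partial_y .
\end{equation}
This equation makes sense for \emph{complex} $b$ with $|b|\le\epsilon\ell$, and it requires no analyticity of $W$ in $y$. We define $r$, $a$ and $z$ by
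\begin{equation}\label{mod}
W=\Phi(Y;a)+\tilde z,\qquad \langle\tilde z,e_k^*\rangle_Y:=\int\tilde z\cdot e_k^*(Y)\,Y_y\,dy=0\quad(k=1,\dots,4),\qquad z=\Pi\tilde z .
\end{equation}
For real $b$ the integrals are unchanged by the substitution $y\mapsto Y$. Hence $r$ and $a$ are then determined by $U$ alone and do not depend on $\ell$. Put $s=e^{-2\alpha r}$.

\begin{proposition}\label{red}
While $|a|$, $\|z\|_1$, $|b|/\ell$, $|\dot\ell|$ and $1/\ell$ are at most $\epsilon$, equations \eqref{W}--\eqref{mod} are equivalent to a system
\begin{equation}\label{sys}
\dot r=-g(a)+R_0+E_0,\qquad \dot a=f(a)+R_1+E_1,\qquad \dot z=Lz+R_2+E_2+\Pi Bz,
\end{equation}
holomorphic in $(b,a,z)$. Here $B$ is a second order differential operator whose coefficients are $O(\epsilon)$ and are supported in $y\ge\ell/2$. It vanishes if $b\equiv0$. The $R_j$ depend only on $(a,z)$, and dropping $E_j$ and $B$ gives the exact equation of a single pulse. We have
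\begin{gather}
|R_0|+|R_1|+\|R_2\|_0\le C\bigl(|a|^{21}+(|a|+\|z\|_1)\|z\|_1\bigr),\label{R}\\
|E_0|+|E_1|+\|E_2\|_0\le Ce^{-\beta\ell}.\label{E}
\end{gather}
If moreover $e^{-\alpha\ell}\le Cc$, $|\Imag b|\le C$, $e^{|b|}=\tO(1)$, $a=\tO(c)$ and $\|z\|_1=\tO(c^{2-\gamma})$, then
\begin{equation}\label{fine}
E_0=\tO(c^2),\qquad E_1=(-M_2,M_3,\bar M_3)s+\tO(c^{2+\gamma}),\qquad \|E_2\|_0\le Ce^{2\alpha|b|}c^{2-\gamma}.
\end{equation}
\end{proposition}

The proof is in Appendix A. Bounds for the derivatives of $R_j$ and $E_j$ follow from Cauchy's estimates.

On the stable subspace let $\mathcal E(z)=C_1\|z\|_1^2+C_2\int_0^\infty\|e^{tL}z\|_0^2\,dt$ with $1\ll C_1\ll C_2$. This form is equivalent to $\|z\|_1^2$, and
\begin{equation}\label{energy}
\dot z=Lz+\mathsf f\quad\Longrightarrow\quad \frac{d}{dt}\mathcal E(z)\le-\|z\|_2^2+C\|\mathsf f\|_0^2 .
\end{equation}
Terms of size $C\epsilon\|z\|_2$ in $\mathsf f$, such as $\Pi Bz$, are absorbed. Whenever \eqref{energy} bounds $\|z\|_1$, it gives the same bound for the $L^2$ norm of $\|z\|_2$ over unit time intervals. Contraction in these norms gives local solutions of \eqref{sys}, holomorphic in the data.

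The pulses $U_{\pm c}$ are equilibria $(a_\pm,z_\pm)$ of the single-pulse system, with $v_\pm=\pm c+O(c^2)$ and $w_\pm,z_\pm=O(c^{21})$. Since $z_\pm$ is also bounded with weight $\cosh\beta_0y$, we have $\|Bz_\pm\|_0\le Ce^{-\beta\ell}$.

\begin{remark}\label{pert}
We shall need two small perturbations of the data.
\begin{enumerate}
\item[(a)] We may replace $F$ by $F+G$ with $\|G\|\le c^{40}$, keeping $c$, $\sigma$ and the coordinates of the unperturbed system. This adds $O(c^{40})$ to $R_0,R_1$ and $O(c^{40}(1+\|z\|_2))$ to $R_2$. These terms are smaller than errors that we carry anyway.
\item[(b)] For $|\sigma|\le c^{40}$ we use the reference path of $\sigma=0$, and identify the stable subspaces by $\Pi$. The coordinates are analytic in $\sigma$.
\end{enumerate}
The constructions and estimates up to time $t_2$ in Sections 3.2 and 3.3 never use that the solution is real. They therefore hold for complex $G$ and $\sigma$ of this size, and the solution is holomorphic in $(G,\sigma)$.
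\end{remark}

\subsection{Symmetric head-on collision in complex time}

The leading system $\dot r=-v$, $\dot v=-M_2e^{-2\alpha r}$ has the solution
\[
r_0(t)=\frac1\alpha\log\Bigl(\frac{\sqrt{M_2/\alpha}}{c}\cosh\alpha ct\Bigr),\qquad v_0(t)=-c\tanh\alpha ct,
\]
which is singular at $t=\pm i\pi/(2\alpha c)$. We take $\ell=r_0$ on the real axis and set
\[
d=\log^{-4}(1/c),\quad \rho=\frac{\pi/2-d}{\alpha c},\quad \rho'=\frac{\pi/2-d/2}{\alpha c},\quad t_1=\frac{\log^2(1/c)}{c},\quad t_2=c^{-4}.
\]
For $|t|\ge t_1/2$ we have $e^{-\beta\ell}=O(c^\infty)$.

Let $|\Real\zeta|\le1$ and $|\Imag\zeta|\le\rho'$. The difference $r_0(t+\zeta)-r_0(t)$ has bounded imaginary part and real part $O(\log(1/d))$. It is therefore an admissible value of $b$ in Proposition \ref{red}.

\begin{proposition}\label{coll}
For each such $\zeta$, system \eqref{sys} has a solution on $t\le t_1$, holomorphic in $\zeta$, which for $|t|\le t_1$ satisfies
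\begin{equation}\label{collest}
r=r_0(t+\zeta)+\tO(c^\gamma),\qquad a=(v_0(t+\zeta),0,0)+\tO(c^{1+\gamma}),\qquad \|z\|_1=\tO(c^{2-\gamma}).
\end{equation}
For $\zeta=0$ it gives the collision solution, which is unique up to a shift of time. The quantities $r$, $a$ and $(W+\check W)(y)$, for bounded $y$, depend only on $t+\zeta$. They are thus holomorphic functions of time.
\end{proposition}

\begin{proof}
\emph{Step 1: the approach.} On $t\le-t_1$ we solve for the deviation from $(r_0(t+\zeta),a_+,z_+)$. We use the supremum of
\[
e^{-\beta ct/2}\bigl(c^2|r-r_0(t+\zeta)|+|a-a_+|+c^{-1}\|z-z_+\|_1\bigr),
\]
together with the corresponding local $L^2$ norm of $\|z-z_+\|_2$. Invert the linear part $\mathrm{diag}(0,0,\lambda,\bar\lambda,L)$ by integrating from $-\infty$. Since $\Real\lambda\le Cc^2$, this costs a factor $C/c$ in the scalar equations and $C$ in the equation for $z$.

On the ball of radius $e^{-\beta ct_1/4}$, the remaining terms have Lipschitz constants in $(r,a,z)$ of orders
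\[
(c^\infty,1,c)\ \text{ for }\dot r,\qquad (c^\infty,c^2,c)\ \text{ for }\dot a,\qquad (c^\infty,c^{20},\epsilon)\ \text{ for }\dot z .
\]
At the center of the ball they are $O(e^{\beta ct})$. The map is therefore a contraction, and its fixed point is holomorphic in $\zeta$.

\emph{Step 2: uniqueness.} For $\sigma\ge0$ the linearization $L_c$ at $U_c$ has no spectrum in the open right half-plane. Its semigroup grows more slowly than any exponential. Suppose that $\mathsf d_t=L_c\mathsf d+o(1)\mathsf d$ as $t\to-\infty$, where $o(1)$ is an operator from $H^1$ to $L^2$. If $\mathsf d$ decays exponentially at $-\infty$, Duhamel's formula gives $\mathsf d=0$.

Apply this to the difference of two collision solutions with the same asymptotics, split into two pieces by the cutoffs $\chi(\pm4x/(c|t|))$. The commutators with the cutoffs are $o(1)$, and uniqueness follows. The same argument applies to \eqref{split} in the weighted norm, where the interaction term has Lipschitz constant $o(1)$. Hence, for real $\zeta$, Step 1 produces the time shift by $\zeta$ of one solution $U$ of \eqref{split}. The last assertion of the proposition follows for real $\zeta$, and then for complex $\zeta$ by the identity theorem.

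\emph{Step 3: the rebound.} For $|t|\le t_1$ put $\tau=\alpha c(t+\zeta)$, $X=\alpha(r-r_0(t+\zeta))$ and $V=(v_0(t+\zeta)-v)/c$. Assume provisionally that $|X|+|V|\le c^{3\gamma/4}$ and $|w|+|\tilde w|\le c$. Then \eqref{fine} and \eqref{energy} give $\|z\|_1=\tO(c^{2-\gamma})$, and \eqref{sys} gives
\begin{equation}\label{lin}
X_\tau=V+\tO(c),\qquad V_\tau=(e^{-2X}-1)\sech^2\tau+\tO(c^\gamma)=-2X\sech^2\tau+\tO(c^\gamma).
\end{equation}
The homogeneous equation has the solutions $X=\tanh\tau$ and $X=\tau\tanh\tau-1$. They, their derivatives and the length of the $\tau$-interval are all $\tO(1)$. Thus $X,V=\tO(c^\gamma)$.

Next, $\dot s=\tO(c^3)$, so $\hat w=w+M_3s/\lambda$ satisfies $\dot{\hat w}=\lambda\hat w+\tO(c^{2+\gamma})$. Hence $w=\tO(c^{1+\gamma})$, and likewise for $\tilde w$. This improves the provisional bounds, so they hold up to $t_1$.
\end{proof}

\subsection{The oscillation left by the collision}

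Put $q=v-v_-$ and $\bw=(w-w_-,\tilde w-\tilde w_-)$. We normalize the Euclidean norm so that $|\bw|=|w-w_-|$ for real solutions.

\begin{proposition}\label{after}
For $|\Imag\zeta|\le\rho$ the solution exists up to $t_2$, and $|\bw|\le c^9$ on $[t_1,t_2]$. If $\sigma\ge c^3$, the output is preservation. If $0\le\sigma\le c^3$, then
\begin{align}
|\bw(t_2)|&\le e^{-(\omega_0-o(1))\rho},\label{upper}\\
|\bw(t_2-i\rho)|&\le e^{(\omega_0+o(1))\rho}|\bw(t_2)|+e^{-\kappa/c^2}.\label{lower}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial bound.} By \eqref{R}, \eqref{E} and \eqref{energy} on $[t_1/2,t_1]$, we have $\|z(t_1)\|_1\le Cc^{21}$. This bound persists while $|a|\le2c$. On the vertical segment $\Real t=t_1$ we therefore have $\dot w=wQ+O(c^{21})$, with $\Imag Q\ge\omega_0/2$. Integrate upward from $t_1-i\rho'$, and integrate the equation for $\tilde w$ downward from $t_1+i\rho'$. Since $\rho'-\rho=d/(2\alpha c)$, we obtain $|\bw|\le Cc^{21}$ on the part $|\Imag t|\le\rho$ of the segment.

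\emph{Step 2: horizontal lines.} Let
\[
\cS^2=|q|^2+c^{-20}\mathcal E(z-z_-),\qquad n(t)=c^{-10}e^{-\beta\ell(t)},\qquad \Lambda=\mathrm{diag}(-\sigma\pm i\omega_c).
\]
Then $\cS(t_1)\le c^{1+\gamma/2}$. Subtract from \eqref{sys} the equations of the equilibrium $(a_-,z_-)$. The $R_j$ have Lipschitz constants $O(c^{20})$ in $a$ and $O(c)$ in $z$. At the equilibrium, $\partial_v(vP)=-(2p_{11}+o(1))c^2$ and $Q=-\sigma+i\omega_c+O(c^{20})$. As long as $\cS+|\bw|=o(c)$, it follows that
\begin{align}
\tfrac{d}{dt}\cS^2&\le-\kappa c^2\cS^2+C\bigl(|\bw|^4+c^{18}|\bw|^2+n^2\bigr),\label{Sineq}\\
|\dot\bw-\Lambda\bw|&\le C\bigl((c\cS+|\bw|^2+c^{10})|\bw|+c^{10}\cS+n\bigr).\label{wineq}
\end{align}

While $|\bw|\le c^8$, the first inequality gives $\cS\le c^{1+\gamma/2}e^{-\kappa c^2(t-t_1)/2}+Cc^{15}$. The coefficient of $|\bw|$ in \eqref{wineq} then has integral $o(1)$ over $[t_1,t_2]$, and the other terms have integral $o(c^9)$. Hence $|\bw|\le c^9$ up to $t_2$. Also $\dot b=o(c)$, so $|b|/\ell$ stays small.

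If $\sigma\ge c^3$, then for $t\ge t_2$ we get
\[
\tfrac d{dt}(\cS^2+|\bw|^2)\le-c^3(\cS^2+|\bw|^2)+Cc^{-3}n^2 .
\]
This proves preservation.

\emph{Step 3: the vertical line $\Real t=t_2$.} Let $\sigma\le c^3$. Inequalities \eqref{Sineq} and \eqref{wineq} imply
\[
\tfrac d{dt}(\cS^2-|\bw|^2)\le-\tfrac12\kappa c^2(\cS^2-|\bw|^2)+Cc^{-3}n^2 .
\]
Thus $\cS\le|\bw|+e^{-\kappa/c^2}$ at $t_2$, on every horizontal line, with a new $\kappa$. Inserting this in \eqref{wineq} gives
\[
\frac{d}{dy}\bw(t_2+iy)=\mathrm{diag}(-\omega_0,\omega_0)\bw+o(1)|\bw|+O(e^{-\kappa/c^2}),\qquad |y|\le\rho .
\]
Gronwall's inequality yields \eqref{lower}. For \eqref{upper}, integrate the first component from $y=-\rho$ and the second from $y=\rho$. For any fixed $\omega'\in(0,\omega_0)$, the $o(1)$ term is absorbed in the norm $\sup_y e^{\omega'(\rho-|y|)}|\bw|$. This norm is therefore bounded.
\end{proof}

\subsection{Transition from preservation to annihilation}

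In this subsection solutions are real, and we identify $\bw$ with $w-w_-$. We need a description of the Hopf bifurcation of $U_{-c}$ that is uniform in $c$. It is proved in Appendix B.

\begin{lemma}\label{hopf}
Let $|\sigma|\le c^3$. The single-pulse system has a reflection symmetric, locally invariant manifold $z=H(a)=O(|a|^{21}+c^{40})$, $|a|\le\epsilon$, bounded in $H^2$ with weight $\cosh\beta_0y$. This contains a locally invariant manifold
\[
q=h(\bw)=-\frac{p_{12}+o(1)}{2p_{11}c}|\bw|^2+O(c^{10}),\qquad |\bw|\le c^2,
\]
with $|\nabla h|\le1$ and flow $\dot\bw=\mathcal V(\bw,\sigma)$. There is a function $\Gamma(\bw)=(p_*+o(1))|\bw|^2$ with $|\nabla\Gamma|\le C|\bw|$ such that
\[
\nabla\Gamma\cdot\mathcal V=m\,(\Gamma-\sigma),\qquad m=m(\bw,\sigma)=(2p_*+o(1))|\bw|^2 .
\]
The curve $\Gamma=\sigma$ is the traveling breather. The $C^3$ norms of $H$, $h$, $\mathcal V$ and the Lipschitz constants of $\nabla\Gamma$, $m$, including the dependence on $\sigma$, are at most $c^{-C}$.
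\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
By Proposition \ref{after} we may assume $0\le\sigma\le c^3$.

\emph{Step 1: a scalar equation.} Let $\Delta=(\Delta_1,\Delta_2)=(q-h(\bw),z-H(a))$. By the invariance of the two manifolds, for $t\ge t_1$ and as long as $|\bw|\le c^2$,
\begin{equation}\label{Delta}
\begin{aligned}
\dot\Delta_1&=-(2p_{11}+o(1))c^2\Delta_1+O(\|\Delta_2\|_1+e^{-\beta\ell}),\\
\dot\Delta_2&=L\Delta_2+O(\epsilon\|\Delta_2\|_2+e^{-\beta\ell}).
\end{aligned}
\end{equation}
Hence $\|\Delta\|:=|\Delta_1|+\|\Delta_2\|_1\le e^{-\kappa c^2t}$ for $t\ge t_2$. Also $\dot\bw-\mathcal V=O(\|\Delta\|+e^{-\beta\ell})$. So $K=\Gamma(\bw)-\sigma$ satisfies
\begin{equation}\label{K}
\dot K=mK+\mathsf e,\qquad \mathsf e=\nabla\Gamma\cdot(\dot\bw-\mathcal V),\qquad |\mathsf e|\le e^{-\kappa c^2t}\quad(t\ge t_2).
\end{equation}
Put $I(t)=\int_t^\infty e^{-\kappa c^2t'}dt'$. For $\sigma\le c^{41}$ exactly one of the following cases occurs.
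\begin{itemize}
\item[(A)] $K>I$ at some time. Then $K$ stays above a positive constant, and so do $\Gamma$ and $m$. Thus $K$ grows until $|\bw|=c^2$.
\item[(P)] $K<-I$ at some time. Then $K$ stays below a negative constant, and $\Gamma$ increases by at most $I$. Since $K\ge-\sigma$, equation \eqref{K} forces $\int m\,dt<\infty$. As $\dot\bw$ is bounded, $\bw\to0$. This is preservation.
\item[(C)] $|K|\le I$ for all $t\ge t_2$. Then the solution converges to the breather $\Gamma=\sigma$.
\end{itemize}
By \eqref{upper}, case (P) holds at time $t_2$ for every $\sigma\in[c^{41},c^3]$, and the same argument gives preservation.

Cases (A) and (P) are open conditions on $\sigma\in[0,c^{41}]$, and (P) is impossible for $\sigma=0$. By connectedness, some value $\sigma_*$ is of type (C). Every such value satisfies
\begin{equation}\label{fixed}
|\sigma_*-\Gamma(\bw(t_2;\sigma_*))|\le I(t_2).
\end{equation}
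By \eqref{upper}, $\sigma_*\le e^{-(2\omega_0-o(1))\rho}$. Since $2c\rho\to\pi/\alpha$, this is the bound in (ii).

\emph{Step 2: uniqueness.} Take two values of type (C), and let $\delta$ denote the difference between corresponding quantities. Both solutions satisfy $|\bw|\le e^{-\kappa/c}$ for all $t\ge t_2$. By Remark \ref{pert} and Cauchy's estimate, their states at $t_2$ differ by at most $c^{-C}|\delta\sigma|$.

For $t\ge t_2$, the difference $\delta\Delta$ solves a stable linear system of the form \eqref{Delta}, with forcing at most $c^{-C}e^{-\kappa c^2t}(|\delta\bw|+|\delta r|+|\delta\sigma|)$. Moreover,
\begin{align*}
\tfrac d{dt}|\delta\bw|&\le c^5|\delta\bw|+c^{-C}\bigl(\|\delta\Delta\|+|\delta\sigma|+e^{-\kappa c^2t}|\delta r|\bigr),\\
\tfrac d{dt}|\delta r|&\le c^{-C}\bigl(|\delta\bw|+\|\delta\Delta\|+|\delta\sigma|+e^{-\kappa c^2t}|\delta r|\bigr).
\end{align*}
This system is triangular up to coefficients $O(e^{-\kappa c^2t})$. Gronwall's inequality gives
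\[
|\delta\bw|+|\delta r|\le c^{-C}e^{c^3(t-t_2)}|\delta\sigma|,\qquad \|\delta\Delta\|\le c^{-C}e^{-\kappa c^2(t-t_2)/2}|\delta\sigma| .
\]
Since $|\nabla\Gamma|\le Ce^{-\kappa/c}$, we obtain
\[
\int_{t_2}^\infty\Bigl(|\delta\mathsf e(t)|+e^{-\kappa c^2t}\int_{t_2}^t|\delta m|\Bigr)dt=o(1)|\delta\sigma| .
\]
In case (C), $K(t_2)=-\int_{t_2}^\infty\exp(-\int_{t_2}^tm)\,\mathsf e\,dt$ with $m\ge0$. Hence $|\delta K(t_2)|=o(1)|\delta\sigma|$. On the other hand, $\delta K(t_2)=\delta\Gamma-\delta\sigma=-(1+o(1))\delta\sigma$. Thus $\delta\sigma=0$.

By connectedness, all $\sigma>\sigma_*$ are of type (P) and all $\sigma\in[0,\sigma_*)$ are of type (A). The bound $|\delta\Gamma(\bw(t_2))|=o(1)|\delta\sigma|$ also holds between $\sigma=0$ and $\sigma=\sigma_*$, so \eqref{fixed} gives
\begin{equation}\label{formula}
\sigma_*(c)=(p_*+o(1))\,|\bw(t_2;0)|^2+O(e^{-\kappa/c^2}).
\end{equation}

\emph{Step 3: case (A) is annihilation.} We describe the same solution with $\ell=r$ and $b\equiv0$. This does not change $r$ or $a$. The equation for $\Delta_2$, integrated from $-\infty$, gives $\|z-H(a)\|_1\le Ce^{-\beta r}$ as long as $|a|$ is small. By reflection symmetry, with $A=|w|$,
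\[
\dot r=-v(1+O(|a|+c)),\qquad \dot v=v\bigl(P+O(|a|^{20}+c^{20})\bigr),\qquad \dot A=A\Real Q+O(|a|^{21}+c^{21}),
\]
up to errors $O(e^{-\beta r})$.

Put $Z=v^2-v_-^2$. By (S5) we can fix $k$ with $p_{12}/p_{11}<k<p_{22}/p_{21}$. Consider the region
\[
c^2/2\le A\le A_0,\qquad v\le-c/2,\qquad Z\le kA^2 .
\]
When $|\bw|=c^2$, the formula for $h$ shows that the solution is in its interior.

In this region $\dot r>0$, so $e^{-\beta r}=O(c^\infty)$. Also $|a|^2\le CA$ and $\sigma\le c^{41}$. Therefore
\[
\dot v/v=-p_{11}Z+p_{12}A^2,\qquad \dot A/A=-p_{21}Z+p_{22}A^2,
\]
up to errors that are an arbitrarily small multiple of $|Z|+A^2$ if $A_0$ and $c$ are small. It follows that $\dot A\ge\kappa A^3$ throughout the region, that $\dot Z<0$ on $Z=kA^2$, and that $\dot v<0$ on $v=-c/2$. The solution thus leaves the region in finite time, and it does so through $A=A_0$.
\end{proof}

\section{Existence of the annihilation region}

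By \eqref{lower} and \eqref{formula}, it suffices to make $\bw(t_2-i\rho)$ larger than $e^{-o(1/c)}$. Throughout this section $\sigma=0$ and $\zeta=-i\rho$. A change $G$ of the kinetics adds to \eqref{W} the source
\[
\cG=G(W)+\chi(y-\ell)\bigl[G(W+\check W)-G(W)-G(\check W)\bigr].
\]
The next lemma, proved in Appendix C, provides a source that resonates with the Hopf mode on this line.

\begin{lemma}\label{beam}
Suppose that $S$ has no zero. Let $j=\lfloor2\omega d/(\alpha c)\rfloor$ and $\mathsf g(t)=j^{-1/2}e^{-|t|/\sqrt j}$. For each small $c$ there is an entire map $G:\C^N\to\C^N$ with $G(0)=0$ such that
\begin{enumerate}
\item[(a)] $\sup_\Omega|G|\le e^{o(1/c)}$;
\item[(b)] $G$ and each of its derivatives are $O(c^\infty)$ within distance $Cc$ of $\overline{S(\R)}$;
\item[(c)] $\|\cG(t)\|_0\le C\mathsf g(t)+O(c^\infty)$ for $t\le t_2$, and $\bigl|\int_{-t_1}^{t_1}e^{-i\omega t}\langle\cG,\xi^*\rangle_Y\,dt\bigr|\ge\kappa$.
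\end{enumerate}
\end{lemma}

Let $\cK(G)$ be the value of $w-w_-$ at $t_2-i\rho$ for the kinetics $F+G$. By Remark \ref{pert}, $\cK$ is holomorphic and bounded by $1$ on the complex ball $\|G\|<c^{40}$.

\begin{lemma}\label{resp}
For the map $G$ of Lemma \ref{beam}, $|\cK'(0)G|\ge\kappa$.
\end{lemma}

\begin{proof}
Now let $\delta$ denote the derivative in the direction $G$. The equations for $\eta$ and $(a_\pm,z_\pm)$, and the fixed point equation for $t\le-t_1$, involve $G$ only on the set in (b). The variations of these objects are therefore $O(c^\infty)$. We omit terms of that size below.

On $[-t_1,t_1]$ put $\cM=\sup(|\delta a|+c|\delta r|)$. Apply Cauchy's estimates to \eqref{R} and \eqref{fine}, with radii $1$, $c$ and $c^{2-\gamma}$ in $b$, $a$ and $z$. Then \eqref{energy} gives $\|\delta z\|_1=\tO(c^{1-\gamma}\cM+\mathsf g)$, and the other equations give
\begin{align*}
\delta\dot r&=-\delta v+\tO(c\cM+\mathsf g),\qquad \delta\dot v=-M_2\,\delta s+\tO(c^{1+\gamma}\cM+\mathsf g),\\
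\delta\dot w&=\lambda\,\delta w+M_3\,\delta s+\langle\cG,\xi^*\rangle_Y+\tO(c^{1+\gamma}\cM+c^\gamma\mathsf g).
\end{align*}
There is a similar equation for $\delta\tilde w$. Here $\delta s=-2\alpha s\,\delta r$ and $\int\mathsf g\,dt=2$.

The first two equations have the homogeneous part of \eqref{lin}, so $|\delta v|+c|\delta r|=\tO(1+c^\gamma\cM)$. In the third we pass to $\delta w+M_3\delta s/\lambda$, using $\delta s=\tO(c\cM)$ and $\delta\dot s=\tO(c^2\cM+c^2\mathsf g)$. This yields
\[
\delta w(t)=\int_{-t_1}^te^{\lambda(t-t')}\langle\cG,\xi^*\rangle_Y\,dt'+\tO\bigl(c^\gamma(1+\cM)\bigr).
\]
Hence $\cM=\tO(1)$. Since $\lambda=i\omega+O(c^2)$, property (c) gives $\kappa\le|\delta w(t_1)|\le C$.

On $[t_1,t_2]$ the source is $O(c^\infty)$ and $|\bw|\le c^9$, so $f'(a)$ is diagonal up to $O(c^9)$. Its first diagonal entry has negative real part. The real parts of the other two have $L^1$ norm $o(1)$, by Step 2 of Proposition \ref{after}. The variation $\delta z$ starts at size $\tO(c^{1-\gamma})$, decays at a fixed rate, and is forced by $O(c^{19}(|\delta a|+|\delta r|))$. Finally $\delta r=\tO(c^{-4}\sup|\delta a|)$, and it enters the equation for $\delta a$ with a factor $O(c^\infty)$. As the interval has length at most $c^{-4}$, we conclude that $|\delta w(t_2)|=|\delta w(t_1)|+o(1)$.
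\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Split the map of Lemma \ref{beam} as $G'+iG''$ with $G',G''\in\mathcal B$. Normalizing one of these two, we obtain a unit vector $G_1\in\mathcal B$ with $|\cK'(0)G_1|\ge\vartheta$, where $\vartheta=e^{-o(1/c)}\le1$. Put $G_2=\vartheta c^{81}G_1$. Cauchy's estimate for $\cK''$ gives
\[
|\cK(G_2)-\cK(0)|\ge\vartheta^2c^{81}-C\vartheta^2c^{82}.
\]
So $|\cK|\ge e^{-o(1/c)}$ on a neighborhood of $0$ or of $G_2$. By \eqref{lower} and \eqref{formula}, for real $G$ in that neighborhood,
\[
\sigma_*(c)\ge\exp\bigl(-(\pi\omega_0/\alpha+o(1))/c\bigr).
\]
We may use the coordinates of Remark \ref{pert} here, because $\sigma_*$ is the infimum of the values of $\sigma$ giving preservation in either set of coordinates.

Since $S_\infty\ne0$ by (S4), the absence of zeros of $S$ is an open condition. The argument therefore applies with $F$ replaced by any nearby $F+G_0$. Letting $c\to0$, we see that for each $n$ the set of small $G$ such that
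\[
c\log\sigma_*(c)>-\pi\omega_0/\alpha-1/n\quad\text{for some }c<1/n
\]
has dense interior. The intersection of these sets is residual. Together with (ii), this proves (iii).
\end{proof}

\section{Comparison with the amplitude system}

\begin{proof}[Proof of Theorem \ref{ode}]
Put $(v,A,s)=(c\hat v,c\hat A,c^2\hat s)$, $\sigma=c^2\hat\sigma$ and $M=M_3/M_2$. In the time $\tau=ct$, system \eqref{amp} reads
\[
\hat v'=-M_2\hat s+c\hat v\,\mathsf P,\qquad \hat A'=M_3\hat s+c\hat A\,\mathsf Q,\qquad \hat s'=2\alpha(\hat v+cM_1\hat s)\hat s,
\]
where, with $x_1=\hat v^2$ and $x_2=\hat A^2$,
\[
\mathsf P=p_{11}(1-x_1)+p_{12}x_2,\qquad \mathsf Q=-\hat\sigma+p_{21}(1-x_1)+p_{22}x_2=\frac{p_{21}}{p_{11}}\mathsf P+p_*x_2-\hat\sigma .
\]
For $c=0$ the collision orbit has $\hat v=-\tanh\alpha\tau$ and $\hat A=M(1-\hat v)$. It ends at $(-1,2M,0)$.

\emph{Step 1: the plane $\hat s=0$.} After a change of time scale the flow is $x_1'=x_1\mathsf P$, $x_2'=x_2\mathsf Q$. The set $\{\mathsf P\ge0,\ p_*x_2>\hat\sigma\}$ is forward invariant, and $x_2\to\infty$ in it. For $\hat\sigma>0$, the set $\{\mathsf P\le0,\ p_*x_2<\hat\sigma\}$ is forward invariant and is attracted to the sink $(1,0)$. In the region $\mathcal R=\{\mathsf P>0,\ p_*x_2<\hat\sigma\}$ the variable $x_1$ increases.

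The breather is a saddle $(x_1^*,\hat\sigma/p_*)$ whose stable eigenvector has slope in $(0,p_{21}/p_{22})$. Its left stable branch therefore starts in $\mathcal R\cap\{\mathsf Q>0\}$. This set is backward invariant, because $\mathsf Q'=-p_{21}x_1\mathsf P<0$ where $\mathsf Q=0$. Backward in time the branch tends to an equilibrium other than the sink, so $x_1\to0$. It is thus a graph $x_2=\Upsilon(x_1,\hat\sigma)$ over $(0,x_1^*)$. Within $\{\mathsf P>0\}$, orbits below the graph tend to the sink and orbits above it have $x_2\to\infty$. The inequalities $\mathsf Q>0$ and $p_*x_2<\hat\sigma$ give
\begin{equation}\label{ups}
\hat\sigma/p_{22}<\Upsilon(1,\hat\sigma)<\hat\sigma/p_* .
\end{equation}

Differentiate $\partial_{x_1}\Upsilon=\Upsilon\mathsf Q/(x_1\mathsf P)$ with respect to $\hat\sigma$. At any zero of $\partial_{\hat\sigma}\Upsilon$, its $x_1$-derivative equals $-\Upsilon/(x_1\mathsf P)<0$. Near the saddle $\partial_{\hat\sigma}\Upsilon>0$, because the saddle moves upward along the line $\mathsf P=0$, which is steeper than the branch. Hence $\partial_{\hat\sigma}\Upsilon>0$ everywhere. The equation $\Upsilon(1,m_*)=4M^2$ therefore has a unique root, which is simple. The stated bounds on $m_*$ follow from \eqref{ups}.

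\emph{Step 2: bounded $\hat\sigma$.} Let $0\le\hat\sigma\le m_1:=1+p_{21}+16p_{22}M^2$. Compact parts of the half-plane $\{\hat s=0,\ \hat v<0\}$ are normally attracting. By Fenichel's theorem \cite{Fe}, their neighborhoods are foliated by strong stable fibers that depend smoothly on $(c,\hat\sigma)$. An orbit approaches the orbit of its base point exponentially in $\tau$, as long as the latter stays in the compact part.

The strong unstable manifold of $\mathrm{EP}_2^+$ is also smooth in $(c,\hat\sigma)$. So the collision orbit has a base point $(x_1,x_2)=(1,4M^2)+O(c)$, with the error measured in $C^1$ with respect to $\hat\sigma$. At this point $\mathsf P>0$. For $\hat\sigma\le2p_*M^2$ it satisfies $p_*x_2>\hat\sigma$. On $[2p_*M^2,m_1]$ the function $x_2-\Upsilon(x_1,\hat\sigma)$ has negative derivative and a single zero $m_*+O(c)$. This proves transversality, convergence to $\mathrm{EP}_3^-$ at the zero, and convergence to $\mathrm{EP}_2^-$ above it.

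Below the zero, the base orbit reaches any fixed large value of $x_2$ with $\mathsf P>0$. This takes a time $\tau\ge\kappa/c$, by which the true orbit is $O(e^{-\kappa/c})$ close to it. Fix $k\in(p_{12}/p_{11},p_{22}/p_{21})$. For large $x_2$ and $\hat s\le c^2$, the region $\{\hat v\le-\frac12,\ x_1\le1+kx_2\}$ is forward invariant, and $\hat A'\ge\kappa c\hat A^3$ in it. Hence $A$ blows up.

\emph{Step 3: $\hat\sigma\ge m_1$.} While $\hat A\le4M$ we have $\mathsf Q\le-1$, so $0\le\hat A\le M_3\int_{-\infty}^\tau\hat s$. Near $\mathrm{EP}_2^+$ this gives $\hat A+|\hat v-1|\le C\hat s$, uniformly in $\hat\sigma$. Thus $(\hat v,\hat s)$ follows the orbit for $c=0$, with error $O(c)$, into a small neighborhood of $(-1,0)$. From then on $\hat v\le-\frac12$, $\hat s$ decays exponentially, and $M_3\int_{-\infty}^\infty\hat s\le3M$. Therefore $\hat A\le3M$ for all time, $\hat A\to0$, and $\hat v\to-1$.
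\end{proof}

\section{Conclusion and outlook}

In both the PDE and the amplitude system, a single threshold separates preservation from annihilation, and the traveling breather is the separator. The amplitude system leaves an oscillation of size $2cM_3/M_2$ after the collision. The PDE leaves one of size at most $\exp(-(\pi\omega_0/(2\alpha)-o(1))/c)$. This is consistent with the difficulty, reported in \cite{NTU}, of following the annihilation tongue numerically to the DH point. The following questions are not settled here.

\begin{itemize}
\item \textbf{An asymptotic formula.} Theorem \ref{main} (iii) identifies the exponent along a sequence of speeds, for generic kinetics. It gives no prefactor and does not decide whether $\sigma_*>0$ for a particular model. Both would presumably require a Stokes constant, as in \cite{BCS,GGSZ}.
\item \textbf{Extinction.} We follow the oscillation up to the fixed amplitude $A_0$. The later collapse to the background state depends on the global dynamics, about which (S1)--(S5) say nothing.
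\item \textbf{Other collisions.} Asymmetric collisions and collisions of 2-dimensional spots remain to be studied.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{red}}

\emph{The tails.} The pulse $S$, the other coefficients of $\Phi$, and the $e_k^*$ together solve an autonomous analytic ODE in $y$. Its linearization at $0$ is block triangular. The diagonal blocks come from $D\partial_y^2+F'(0)-\lambda'$ or its transpose, with $\lambda'$ close to the imaginary axis. They are hyperbolic by (S2).

Our solution decays, so it lies on the local stable manifold. This manifold is analytic, and the flow on it exists and decays exponentially for complex $y$ in a narrow sector. On the real axis, \eqref{tails} follows from (S3) and the usual asymptotics on a stable manifold. Gronwall's inequality in the imaginary direction extends it to strips.

\emph{The equations.} Conditions \eqref{mod} give $\tilde z=Jz$, where $J-I$ takes values in the span of the $e_k$. Since $Y=y$ for $y\le\ell/2$, the operator $J-I$ and its derivatives in $(\ell,b)$ are $O(e^{-\beta_0\ell/3})$. Inserting \eqref{mod} into \eqref{W} and using \eqref{res}, we find
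\begin{multline}\label{ztilde}
\tilde z_t+\Phi_a(Y)(\dot a-f)+(\dot r+g)\Phi'(Y)+(\dot r-Y_t)\partial_Y\tilde z\\
=D\partial_Y^2\tilde z+F(\Phi(Y)+\tilde z)-F(\Phi(Y))+\mathrm{Res}(Y)+\chi\cN(W,\check W).
\end{multline}
Here $Y_t=(\dot r-\dot\ell)\theta-b\dot\ell\,y\theta'/\ell^2$ is bounded and is supported in $y\ge\ell/2$.

Apply $\langle\cdot,e_k^*\rangle_Y$ to \eqref{ztilde}. This annihilates $J\dot z$. After integration by parts it also annihilates $D\partial_Y^2\tilde z+F'(S(Y))\tilde z$, because the span of the $e_k^*$ is invariant under the adjoint of $L$. What remains is a linear system for $(\dot r+g,\dot a-f)$ with matrix $I+O(|a|+\|z\|_1+e^{-\beta_0\ell/3})$. Applying $\Pi$ to \eqref{ztilde} then gives $\dot z$, since $\Pi\tilde z_t=\dot z$. All these operations are holomorphic in $(b,a,z)$.

For $Y=y$ and $\cN=0$ we obtain the single-pulse system, and \eqref{R} can be read off. In general, put
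\[
B=D(\partial_Y^2-\partial_y^2)+Y_t\partial_Y-\dot r(\partial_Y-\partial_y).
\]
Apart from $Bz$, every term caused by $b$ contains $J-I$, its derivative, or a tail of $\Phi$ or $e_k^*$ on $y\ge\ell/2$. These terms are bounded by
\[
Ce^{-\beta_0\ell/3}\bigl(|a|^{21}+\|z\|_1+\|\chi\cN\|_0\bigr).
\]

\emph{The interaction.} At each point one of the two arguments of $\cN$ is small. We have $|\cN(U,V)|\le C|U||V|$, $|\partial_U\cN|\le C|V|$ and $|\partial_V\cN|\le C|U|$. Using the weight and $|y|+|2\ell-y|\ge2\ell$, we get
\[
\|\chi\cN(W,\check W)-\chi\cN(\Phi,\check\Phi)\|_0\le C\|z\|_1\bigl(e^{-2\beta\ell}+e^{-\beta\ell}\|z\|_1\bigr),\qquad \|\chi\cN(\Phi,\check\Phi)\|_0\le Ce^{-\beta_0\ell}.
\]
This proves \eqref{E}.

Under the hypotheses of \eqref{fine}, the first of these two bounds is $\tO(c^{2+\gamma})$. By \eqref{tails}, replacing $\Phi$ by $S$ costs
\[
\tO\bigl(c\,e^{-(2\alpha_1-\beta)\ell}+c^2e^{-\beta_0\ell}\bigr)=\tO(c^{2+\gamma}).
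\]
The remaining term $\cN(S(Y),S(2r-Y))$ is $O(|s|)$ on $0\le y\le\ell+1$ and decays exponentially for $y<0$. Its weighted norm is at most $C|s|e^{\beta\ell}\le Ce^{2\alpha|b|}c^{2-\gamma}$. On $|y|\le\ell/2$ it equals
\[
s\,e^{\alpha y}\bigl(F'(S)-F'(0)\bigr)S_\infty+\tO(|s|e^{-\beta_0\ell}),
\]
and outside this interval the $e_k^*$ are $O(e^{-\beta_0|y|})$. Pairing with $e_k^*$ and using \eqref{M} gives \eqref{fine}. \qed

\section{Proof of Lemma \ref{hopf}}

We use the center manifold theorem with parameters and symmetry \cite[Chapter 2]{HI}. For every finite $k$ it provides a locally invariant $C^k$ graph over the critical subspace that contains all small bounded orbits. Its size and $C^k$ norm depend only on the bounds for the linear part and the $C^k$ norm of the nonlinearity. Applied with weight $\cosh\beta_0y$, it gives $H$. By \eqref{R}, the Taylor coefficients of $H$ vanish up to degree 20. The term $c^{40}$ accounts for Remark \ref{pert}.

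On this manifold use the variables $(q,\bw)/c$ and $\hat\sigma=\sigma/c^2$, and the time $c^2t$. The vector field is a fast rotation of $\bw$ plus a field bounded in $C^k$ uniformly in $c$. The latter vanishes at the origin, and at $\hat\sigma=0$ its linear part is $\mathrm{diag}(-2p_{11},0,0)+o(1)$. The rotation is an isometry, so the theorem applies again with constants independent of $c$. It gives $h$ and $\mathcal V$ for $|\bw|\le\kappa c$ and $|\hat\sigma|\le\kappa$.

The Taylor coefficients of low order agree, up to $O(c^{10})$, with those computed from $f$ alone. The equation $P=0$ gives the stated quadratic term of $h$. Substituting it in $\Real Q$ gives the cubic coefficient $p_{22}-p_{21}p_{12}/p_{11}=p_*$.

Write $\bw=c\varrho e^{i\varphi}$ with $\varrho\in\R$. The return map to the angle $\varphi$ has the form $\varrho\mapsto\varrho(1+c^2\Psi(\varrho,\varphi,\hat\sigma))$, with $\Psi$ bounded in $C^{k-2}$. At $\varrho=\hat\sigma=0$,
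\[
\Psi=\Psi_\varrho=0,\qquad \Psi_{\hat\sigma}=-2\pi/\omega_0+o(1),\qquad \tfrac12\Psi_{\varrho\varrho}=2\pi p_*/\omega_0+o(1).
\]
The first two identities are exact. Indeed, $\sigma$ is the exact damping rate, and the return map is the square of a half-turn map with derivative $-1$.

The implicit function theorem solves $\Psi=0$ as $\hat\sigma=\varrho^2\Gamma_0(\varrho,\varphi)$, with $\Gamma_0$ bounded in $C^2$. For $|\varrho|\le c$ we have $\Gamma_0=p_*+o(1)$, and hence $\partial_\varphi\Gamma_0=o(1)$ by interpolation. Put $\Gamma=|\bw|^2\Gamma_0$. Then $\nabla\Gamma$ is Lipschitz and equals $2p_*\bw+o(|\bw|)$.

The number $\Gamma(\bw)$ is the unique $\sigma$ for which the orbit through $\bw\ne0$ is closed. It is constant on that orbit, so $\nabla\Gamma\cdot\mathcal V(\bw,\Gamma(\bw))=0$. The required identity follows with
\[
m=-\int_0^1\nabla\Gamma\cdot\partial_\sigma\mathcal V\bigl(\bw,\Gamma+t(\sigma-\Gamma)\bigr)\,dt .
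\]
Finally $\partial_\sigma\mathcal V=(-1+i\partial_\sigma\omega_c)\bw+o(|\bw|)$, so $m=(2p_*+o(1))|\bw|^2$. \qed

\section{Proof of Lemma \ref{beam}}

\emph{Step 1: a point on the tail.} The vector $\psi$ is not everywhere parallel to $S'$. Otherwise, at $\eta=0$, the equations $L\psi=-S'$ and $LS'=0$ would give $D_i(\psi_i'S_i'-\psi_iS_i'')'=-(S_i')^2$ for each component. Integration over $\R$ would give $S'=0$.

By analyticity we can therefore choose a large $y_0$ such that $\psi(y_0)$ and $S'(y_0)$ are independent and $\xi^*(y_0)\ne0$. Since $S$ has no zero and $S_\infty\neq0$, the point $S(y)$ is near $S(y_0)$ only when $y$ is near $\pm y_0$.

Near $S(y_0)$ choose real analytic functions $\mathsf y$ and $\mathsf n$ that take the values $y$ and $v$ at the point $S(y)+v\psi(y)$, for $(y,v)$ near $(y_0,0)$. Let $0\le\mathsf k\le1$ be a cutoff on $\R^N$ of Gevrey class 2, with small support, equal to $1$ near $S(y_0)$.

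\emph{Step 2: the solution on the line.} Put $\varsigma=\alpha ct/d$ and $u=W+\check W$. Since $v_0(t-i\rho)=-c\coth(\alpha ct+id)$,
\begin{equation}\label{circle}
\frac{d}{ic}\,v_0(t-i\rho)=\frac1{1-i\varsigma}+O(d).
\end{equation}
For bounded $y$, \eqref{collest} gives $u=S(y)+v_0(t-i\rho)\psi(y)+\tO(c^{1+\gamma})$.

On bounded sets of $(y,\varsigma)$, the remainder is $O(c^{1+\gamma/2})$ in $C^3$. For $\varsigma$-derivatives this follows from Cauchy's estimates in $|\Imag\zeta|\le\rho'$. For $y$-derivatives it follows by interpolation, because interior parabolic regularity bounds all $y$-derivatives of $u$.

\emph{Step 3: a peak function.} For $y_1$ in a small fixed interval $\mathcal J$ around $y_0$, and small $\epsilon_1,\epsilon_2,\epsilon_3\in\C$, define on $\R^N$
\[
\cQ^0=\tfrac12\,\mathsf k\,\bigl(1+\epsilon_1(\mathsf y-y_1)-(\mathsf y-y_1)^2\bigr)\Bigl(1+\epsilon_2+(1+\epsilon_3)\frac d{ic}\,\mathsf n\Bigr).
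\]
Let $\cQ$ be the entire function obtained by restricting the Fourier transform of $\cQ^0$ to the ball of radius $\log^3(1/c)$. That transform is $O(c^{-1}e^{-\kappa|k|^{1/2}})$ at frequency $k$. Consequently:
\begin{itemize}
\item $\cQ-\cQ^0=O(c^\infty)$ on $\R^N$, together with each derivative;
\item each derivative of $\cQ$ is $O(1/c)$ on $|\Imag u|\le\log^{-3}(1/c)$;
\item $\sup_\Omega|\cQ|\le\exp(C\log^3(1/c))$.
\end{itemize}
When $|\Imag u|\le c^\kappa$, we may thus compute $\cQ(u)$ to any power of $c$ from the Taylor expansion of $\cQ^0$ at a nearby real point.

In particular, $|\cQ|\le\frac12+o(1)$ within distance $Cc$ of $\overline{S(\R)}$ if $\epsilon_i=o(1)$. For large $|y|$, the arguments of $G$ in $\cG$ have imaginary part $O(c^\kappa)$ and real part outside the support of $\mathsf k$, so $\cQ=O(c^\infty)$ there. For bounded $y$, \eqref{circle} and the oddness of $\psi$ give, uniformly in $|t|\le t_1$,
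\[
\cQ(u(y,t))=\tfrac12\,\mathsf k(S(y))\bigl(1-(|y|-y_1)^2\bigr)\Bigl(1+\frac{\operatorname{sgn}y}{1-i\varsigma}\Bigr)+o(1).
\]
The convergence holds in $C^3$ near $(y,\varsigma)=(y_1,0)$. Outside any neighborhood of this point, the modulus of the limit is bounded by a constant less than $1$. Near it, the logarithm of the limit is
\[
\tfrac i2\varsigma-(y-y_1)^2-\tfrac38\varsigma^2+\text{cubic terms}.
\]

We have $\omega t=(\frac12+o(1))j\varsigma$. By the implicit function theorem we can choose $\epsilon_i=\epsilon_i(y_1)=o(1)$ so that, at $(y,t)=(y_1,0)$,
\[
\cQ(u)=1,\qquad \partial_y\cQ(u)=0,\qquad j\,\partial_t\cQ(u)=i\omega
\]
hold exactly. Indeed, in the limit, the linearization of $(\cQ,\partial_y\cQ,\partial_\varsigma\cQ)$ in the $\epsilon_i$ is $(\frac12(\epsilon_2+\epsilon_3),\epsilon_1,\frac i2\epsilon_3)$, which is invertible. Call the resulting function $\cQ_{y_1}$. It satisfies
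\begin{equation}\label{gauss}
|\cQ_{y_1}(u)|^j\le\exp\bigl(-\kappa j\min\{1,(y-y_1)^2+\varsigma^2\}\bigr).
\end{equation}
Since $dt/d\varsigma=(1+o(1))j/(2\omega)$, Laplace's method over a bounded $y$-interval gives
\begin{equation}\label{laplace}
\iint e^{-i\omega t}\,\cQ_{y_1}(u)^j\,\xi^*(y)\,dy\,dt=\frac{\pi\sqrt{8/3}}{2\omega}\,\xi^*(y_1)+o(1),
\end{equation}
uniformly in $y_1\in\mathcal J$.

\emph{Step 4: the perturbation.} Set
\[
G(u)=\overline{\xi^*(y_0)}\int_{\mathcal J}\bigl(\cQ_{y_1}(u)^j-\cQ_{y_1}(0)^j\bigr)\,dy_1 .
\]
Then $\log\sup_\Omega|G|\le Cj\log^3(1/c)\le C/(c\log(1/c))$, which is (a).

At points with $|\Imag u|\le c^\kappa$ where all $|\cQ_{y_1}|\le\frac34$, the map $G$ and its derivatives are $O(c^\infty)$. This gives (b). Since $G(0)=0$, it also shows that, up to $O(c^\infty)$ in the weighted norm, $\cG$ equals $G(u)$ restricted to a bounded $y$-interval.

Integrating \eqref{gauss} in $y_1$ gives $|G(u)|\le Cj^{-1/2}e^{-\kappa t^2/j}+O(c^\infty)$ there. Integrating \eqref{laplace} in $y_1$ gives a nonzero limit if $\mathcal J$ is small. These two facts prove (c). \qed

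\end{document}
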